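\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the almost sure invariance principle\\
with rate $o(n^\eps)$ for nonuniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korepanov proved that Birkhoff sums of H\"older observables over nonuniformly
expanding maps with exponential tails can be coupled with a Brownian motion with
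error $o(n^\eps)$ for every $\eps>0$. We give a short proof that does not use
any earlier strong approximation theorem, even for independent variables. The
coupling is given by an explicit formula, and its error is estimated by a first
order Taylor expansion and Hoeffding's inequality. The proof yields a
polylogarithmic error and also applies to vector-valued observables.
\end{abstract}

\section{Introduction}

\subsection*{The theorem}

We use the setting of \cite{K}. Let $(\Lambda,d)$ be a bounded metric space,
$T\colon\Lambda\to\Lambda$ a measurable map, and $m$ a probability measure on a
set $Y\subset\Lambda$. Let $\alpha$ be an at most countable partition of $Y$
(mod $0$) into sets of positive measure. Let $\tau\colon Y\to\{1,2,\dots\}$ be
constant on each $a\in\alpha$. Suppose that $F=T^\tau$ restricts to a
nonsingular measure-theoretic bijection $a\to Y$, with inverse Jacobian
$\zeta_a$. Assume that there are $\lambda>1$, $K\ge1$ and $\eta\in(0,1]$ such
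that for all $a\in\alpha$, $x,y\in a$ and $0\le j<\tau(a)$,
\begin{equation}\label{eq:NUE}
\begin{gathered}
 d(Fx,Fy)\ge\lambda\, d(x,y),\qquad d(T^jx,T^jy)\le K\,d(Fx,Fy),\\
 |\log\zeta_a(x)-\log\zeta_a(y)|\le K\,d(Fx,Fy)^\eta .
\end{gathered}
\end{equation}
Let $\nu$ be the unique ergodic $T$-invariant probability measure with
$m\ll\nu$. We recall its standard construction (\cite[Theorem~1]{Y},
\cite[Proposition~2.5]{KKM2}). The map $F$ has an ergodic invariant probability
measure $\mu_Y$ such that $\log(d\mu_Y/dm)$ is $\eta$-H\"older, and
\begin{equation}\label{eq:nu}
 \nu=\Bigl(\int\tau\,d\mu_Y\Bigr)^{-1}
 \sum_{a\in\alpha}\ \sum_{0\le j<\tau(a)}T^j_*(\mu_Y|_a).
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $\int e^{\beta\tau}dm<\infty$ for some $\beta>0$. Let
$v\colon\Lambda\to\R$ be $\eta$-H\"older with $\int v\,d\nu=0$. Then the process
$v_n=\sum_{j=0}^{n-1}v\circ T^j$ on $(\Lambda,\nu)$ can be redefined, without
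changing its law, on a space carrying a Brownian motion $W$ (possibly of
variance zero) such that
\[
 v_n=W_n+O\bigl((\log n)^{10}\bigr)\qquad\text{almost surely.}
\]
In particular, the almost sure invariance principle (ASIP) holds with rate
$o(n^\eps)$ for every $\eps>0$.
\end{theorem}

The last sentence is the main theorem of Korepanov \cite{K}.

\subsection*{Previous results}

The ASIP for these maps is due to Melbourne and Nicol \cite{MN}. Martingale
methods give the rate $n^{1/4}$ up to logarithms \cite{CM,KKM1}. Gou\"ezel's
spectral method \cite{Gou} gives $o(n^{1/4+\eps})$, also for vector-valued
observables.

Korepanov \cite{K} reached $o(n^\eps)$ in three stages. He represents $T$ as a
factor of a Markov tower whose height has an exactly geometric law. He then
represents that tower as a factor of a Bernoulli shift. Finally he applies the
theorem of Berkes, Liu and Wu \cite{BLW}. That theorem is proved by blocking,
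followed by a conditional and an unconditional Gaussian approximation. It rests
on Sakhanenko's extension \cite{S} of the Koml\'os--Major--Tusn\'ady (KMT)
theorem \cite{KMT}.

Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM1,CDKM2,CDKM3} avoid the
geometric law by adapting the Berkes--Liu--Wu argument to the Markov tower, again
using Sakhanenko's theorems. They cover slower tails, and for exponential tails
they obtain $O((\log n)^2)$ \cite{CDKM2}. This is the best rate known to us for
real observables, and we do not improve it.

\subsection*{What is new}

The contribution is the proof. It needs no Markov or Bernoulli model of $T$, and
it uses none of the theorems of KMT, Sakhanenko or Berkes--Liu--Wu. All of these
are replaced by one identity (Lemma~\ref{lem:id}) and one estimate
(Lemma~\ref{lem:key}). From the dynamics we need only the classical exponential
mixing of the ordinary Young tower, which we reprove in Section~\ref{sec:tower}.
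Apart from the construction of $\nu$, we quote only textbook facts, chiefly
L\'evy's characterization of Brownian motion, the Cameron--Martin formula and
Hoeffding's inequality. The same proof covers vector-valued observables
(Corollary~\ref{cor:vec}), a problem raised in \cite{K}.

The idea is to observe the Haar coefficients of the process through Gaussian
noise. The innovations of these observations are exactly Brownian, whatever the
law of the process, and they supply the Gaussian coefficients. Each summand
enters only logarithmically many Haar coefficients. Erasing a short window of
summands is therefore a small shift of the noise, and this bounds the error in
each coefficient. Each partial sum also involves only logarithmically many
coefficients, so the errors do not accumulate.

Several ingredients have a history. Dyadic coupling goes back to \cite{KMT}.
Innovations come from filtering theory \cite{FKK}. Our observation process is
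that of Eldan's stochastic localization, applied to central limit theorems by
Eldan, Mikulincer and Zhai \cite{EMZ}. Lemma~\ref{lem:id} is a pathwise,
coordinatewise version of a transport bound of Otto and Villani \cite{OV}, which
was combined with Stein's method in \cite{LNP,B,FK,LA}. In
Lemma~\ref{lem:key} we subtract a variable with almost zero conditional mean,
following Bonis \cite{B}. Chatterjee \cite{C} used Stein's method in a different
way to prove KMT for the simple random walk.

\section{A coupling identity}

Let $(U_h)_{h\in\cH}$ be a countable family of random variables, each bounded,
with an arbitrary joint law. Let $(B_h)_{h\in\cH}$ be independent standard
Brownian motions, independent of $(U_h)$. Put
\[
 V_h(t)=tU_h+B_h(t),\qquad \cF_t=\sigma\bigl(V_h(s):h\in\cH,\ s\le t\bigr).
\]

\begin{lemma}\label{lem:id}
For any numbers $\ell_h>0$ there are independent variables
$G_h\sim\mathcal N(0,\ell_h)$ such that almost surely
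\begin{equation}\label{eq:id}
 U_h-G_h=\int_0^\infty\frac{\ell_h}{(1+\ell_ht)^2}\,
 \E\bigl[U_h-\ell_hB_h(t)\bigm|\cF_t\bigr]\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat U_h(t)$ be a progressively measurable version of $\E[U_h|\cF_t]$, for
instance $\limsup_k\E[U_h|\cF_{\lfloor2^kt\rfloor/2^k}]$. Define the innovations
\[
 \tilde B_h(t)=V_h(t)-\int_0^t\hat U_h(s)\,ds
 =B_h(t)+\int_0^t\bigl(U_h-\hat U_h(s)\bigr)\,ds .
\]
The first expression shows that they are adapted to $(\cF_t)$. The second shows
that they are continuous $(\cF_t)$-martingales with the same quadratic
covariations as the $B_h$. By L\'evy's characterization they are independent
standard Brownian motions. Hence the variables
\[
 G_h=\int_0^\infty\frac{\ell_h}{1+\ell_ht}\,d\tilde B_h(t)
\]
are independent centered Gaussians, with variances
$\int_0^\infty\ell_h^2(1+\ell_ht)^{-2}dt=\ell_h$. Dropping the index $h$, the
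product rule gives
\[
 d\,\frac{\ell V(t)}{1+\ell t}
 =\frac{\ell}{1+\ell t}\,d\tilde B(t)
 +\frac{\ell}{(1+\ell t)^2}\Bigl[(1+\ell t)\hat U(t)-\ell V(t)\Bigr]dt .
\]
Since $(1+\ell t)U-\ell V(t)=U-\ell B(t)$, the bracket is a version of
$\E[U-\ell B(t)|\cF_t]$. Its $L^1$ norm is $O(1+\sqrt t)$, so the integral in
\eqref{eq:id} converges absolutely. Now integrate over $(0,\infty)$, using
$V(0)=0$ and $V(t)/t\to U$.
\end{proof}

\section{Strong approximation of mixing sequences}\label{sec:prob}

Let $N\to\infty$ and write
\[
 n=2^N,\qquad b=2N^2,\qquad J_i=\{j:|j-i|\le b\}.
\]
A quantity is \emph{negligible} if it is $O(n^{-p})$ for every $p$. An example is
$e^{-cb}$ with $c>0$. All estimates are for large $N$, and all constants $C$ and
implied constants are uniform in $N$ and in the other variables
($i,j,h,I,t$).

\begin{proposition}\label{prop:asip}
Let $X_1,X_2,\dots$ be centered, uniformly bounded random variables. Suppose that
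\begin{itemize}
\item[\rm(a)] for $i\le3n$, the joint law of $(X_j)_{j\le i}$ and
$(X_j)_{j\ge i+b}$ is at negligible total variation distance from the product of
their laws;
\item[\rm(b)] for $n\le j<2n$, the number $\sum_{i\in J_j}\E[X_iX_j]-1$ is
negligible.
\end{itemize}
Then on an extension of the probability space there is a standard Brownian
motion $W$ with $X_1+\dots+X_k=W_k+O((\log k)^{10})$ almost surely.
\end{proposition}

Split the positive integers into the blocks $[n,2n)$, $n=1,2,4,\dots$. The
\emph{Haar functions} of a block are its indicator and, for each of its dyadic
subintervals with at least two points, the function equal to $1$ on the left
half, $-1$ on the right half and $0$ elsewhere. These $n$ functions form an
orthogonal basis of the functions on the block. Let $\cH$ be the set of Haar
functions of all blocks. Then
\begin{equation}\label{eq:sparse}
 \sum_{h\in\cH}h(j)^2\le N+2\le b\qquad\text{for }j\le3n .
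\end{equation}
We apply Lemma~\ref{lem:id} with
\[
 U_h=\sum_jh(j)X_j,\qquad\ell_h=\sum_jh(j)^2 .
\]
For fixed $t$ put $\xi_j=\sum_hh(j)B_h(t)$. By orthogonality,
\begin{equation}\label{eq:xi}
 U_h-\ell_hB_h(t)=\sum_ih(i)(X_i-\xi_i).
\end{equation}

For a random variable $Z$ and a number $w\ge0$, write $Z\prec w$ if
$\E(|Z|-Cw)^+$ is negligible for some constant $C$. By Jensen's inequality, such
a bound passes to conditional expectations of $Z$. It can also be integrated in
$t$ against a measure of total mass $O(n)$.

\begin{lemma}\label{lem:key}
Assume {\rm(a)} and {\rm(b)}. For every interval of integers $I\subset[n,2n)$
and every $0<t\le b^{-4}$,
\[
 \E\Bigl[\sum_{i\in I}(X_i-\xi_i)\Bigm|\cF_t\Bigr]\prec b^4(1+t|I|).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: erase a window.} For $i\in I$, let
$u_{ih}=\sum_{j\in J_i}h(j)X_j$ be the contribution of the window $J_i$ to $U_h$.
It vanishes for all but finitely many $h$. By \eqref{eq:sparse} and the triangle
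inequality, $|u_i|^2:=\sum_hu_{ih}^2\le Cb^3$. Put
\[
 L_i=\sum_hu_{ih}B_h(t)=\sum_{j\in J_i}X_j\xi_j,\qquad
 D_i=\exp\bigl(-L_i-\tfrac12t|u_i|^2\bigr).
\]
Let $\Xi(V)$ be a measurable function of the paths $V_h|_{[0,t]}$, $h\in\cH$, with
$|\Xi|\le1$. The Cameron--Martin formula, applied conditionally on $(X_j)$, gives
\[
 \E[X_iD_i\,\Xi(V)]=\E[X_i\,\Xi(V')],\qquad\text{where }
 V'_h(s)=s(U_h-u_{ih})+B_h(s).
\]
The paths $V'$ depend only on $(B_h)$ and $(X_j)_{j\notin J_i}$. By (a), used at
$i$ and at $i-b$, the joint law of $(X_j)_{j<i-b}$, $X_i$ and $(X_j)_{j>i+b}$ is at
negligible distance from the product of the three laws. Under the product law the
right side is zero, because $\E X_i=0$. Taking the supremum over $\Xi$, we see that
$\|\E[X_iD_i|\cF_t]\|_1$ is negligible. So it suffices to prove
\begin{equation}\label{eq:R}
 R:=\sum_{i\in I}\bigl(X_i(1-D_i)-\xi_i\bigr)\prec b^4(1+t|I|).
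\end{equation}
Since $\E D_i^2=\E e^{t|u_i|^2}\le C$, we have $\|R\|_2\le Cn$. By
Cauchy--Schwarz, we may therefore discard events of negligible probability when
proving \eqref{eq:R}.

\emph{Step 2: expand to first order.} By \eqref{eq:sparse}, each $\xi_j$ with
$j\le3n$ is a centered Gaussian of variance at most $bt$. Discarding an event of
probability at most $6ne^{-b/2}$, we may assume that
\begin{equation}\label{eq:good}
 |\xi_j|\le b\sqrt t\qquad\text{for all }j\le3n .
\end{equation}
Then $|L_i|\le Cb^2\sqrt t\le C$ and $t|u_i|^2\le Cb^3t\le C$, so
$1-D_i=L_i+O(b^4t)$. With $\Gamma_{ij}=\E[X_iX_j]$, this gives
$R=R_1+R_2+O(b^4t|I|)$, where
\[
 R_1=\sum_j\Bigl(\sum_{i\in I\cap J_j}\Gamma_{ij}-\mathbf 1_I(j)\Bigr)\xi_j,
 \qquad
 R_2=\sum_{i\in I}\ \sum_{j\in J_i}(X_iX_j-\Gamma_{ij})\,\xi_j .
\]

In $R_1$, the coefficient of $\xi_j$ is zero if $J_j\cap I=\emptyset$. By (b), it
is negligible if $J_j\subset I$. For the remaining $O(b)$ values of $j$ it is
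$O(b)$. Hence $|R_1|\le Cb^3\sqrt t\le Cb$.

For $R_2$, condition on values of $(\xi_j)$ satisfying \eqref{eq:good}. This does
not change the law of $(X_j)$. The $i$-th term of $R_2$ is then a centered
function of $(X_j)_{j\in J_i}$, bounded by $w=Cb^2\sqrt t$. Split $I$ into residue
classes modulo $3b$. Within one class the windows $J_i$ are at distance at least
$b$ from each other. By at most $n$ applications of (a), the joint law of the
terms in the class is at negligible distance from the product of their laws. If
the class has $s$ elements, Hoeffding's inequality shows that its sum exceeds
$w\sqrt{sb}$ in absolute value with probability at most $2e^{-b/2}$ plus a
negligible amount. The sum of $\sqrt s$ over the classes is at most
$\sqrt{3b|I|}$. So, outside an event of negligible probability,
\[
 |R_2|\le Cb^3\sqrt{t|I|}\le Cb^3(1+t|I|).
\]
This proves \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asip}]
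Let $h$ be a Haar function of the block $[n,2n)$, and let $\ell=\ell_h\le n$. We
split the integral \eqref{eq:id} at $t=b^{-4}$.

The function $h$ is the indicator of an interval or a difference of two such
indicators. By \eqref{eq:xi} and Lemma~\ref{lem:key}, the part $t\le b^{-4}$ is
\[
 \prec\int_0^{b^{-4}}\frac{b^4\ell}{1+\ell t}\,dt\le b^4\log(1+n).
\]
For $t>b^{-4}$ we use only that $|U_h|\le C\ell$ and that $B_h(t)/\sqrt t$ is
standard normal. These give
\[
 \frac{\E[U_h-\ell B_h(t)|\cF_t]}{\ell\sqrt t}\prec b^2 .
\]
Since $\ell^2\sqrt t\,(1+\ell t)^{-2}\le t^{-3/2}$, the part $t>b^{-4}$ is
$\prec b^2\int_{b^{-4}}^\infty t^{-3/2}dt=2b^4$.

Thus $U_h-G_h\prec N^9$. The block has $n$ Haar functions, so Markov's inequality
and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{eq:coef}
 \max\bigl\{|U_h-G_h|:h\text{ a Haar function of }[n,2n)\bigr\}=O(N^9).
\end{equation}
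The functions $h/\sqrt{\ell_h}$ form an orthonormal basis on each block. Hence
the variables $Z_i=\sum_hh(i)G_h/\ell_h$ are independent standard Gaussians,
while $X_i=\sum_hh(i)U_h/\ell_h$. For $k\in[n,2n)$,
\[
 \sum_{i\le k}(X_i-Z_i)=\sum_hc_h(U_h-G_h),\qquad
 c_h=\frac1{\ell_h}\sum_{i\le k}h(i)\in[0,1].
\]
Here $c_h=0$ except for the indicators of the first $N+1$ blocks and the $N$
other Haar functions whose support contains $k$. By \eqref{eq:coef} the sum is
$O(N^{10})$. Finally, interpolate the random walk $Z_1+\dots+Z_k$ by independent
Brownian bridges to obtain $W$.
\end{proof}

\section{Mixing of the Young tower}\label{sec:tower}

The results of this section are classical and essentially due to Young \cite{Y}.
We prove them in the form we need, by combining the splitting of densities in
\cite{Z,KKM2} with Kendall's renewal argument \cite{Ke}.

Let $q=\gcd\{\tau(a):a\in\alpha\}$ and $r=\tau/q$. Define
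\[
 \Delta=\{(y,l)\in Y\times\mathbb Z:0\le l<r(y)\},\qquad
 f(y,l)=\begin{cases}(y,l+1),&l+1<r(y),\\(Fy,0),&l+1=r(y).\end{cases}
\]
Identify $Y$ with $Y\times\{0\}$ and write $r(y,l)=r(y)$. The map $f$ preserves
the probability measure $\mu$ on $\Delta$ proportional to
$\mu_Y\times\text{counting}$. The map $\pi(y,l)=T^{ql}y$ satisfies
$\pi\circ f=T^q\circ\pi$, and \eqref{eq:nu} becomes
\begin{equation}\label{eq:nu2}
 \nu=\frac1q\sum_{j=0}^{q-1}T^j_*\pi_*\mu .
\end{equation}
So $\phi=v_q\circ\pi$ is bounded and $\int\phi\,d\mu=0$. By \eqref{eq:NUE},
\begin{equation}\label{eq:holder}
 |\phi(y,l)-\phi(y',l)|\le C\,d(Fy,Fy')^\eta\qquad\text{for }y,y'\in a,\ a\in\alpha .
\end{equation}

Let $\cC$ be the set of probability measures $\rho$ on $Y$ such that
$\log(d\rho/dm)$ has $\eta$-H\"older constant at most $A$. We take $A$ so large
that $\mu_Y\in\cC$ and $A':=K+\lambda^{-\eta}A<A$. The densities of these
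measures take values in $[c,1/c]$, where $c=\exp(-A(\diam Y)^\eta)$. For
$\rho\in\cC$ and $a\in\alpha$, put $\rho_a=F_*\bigl(\rho(\,\cdot\,|a)\bigr)$. By
\eqref{eq:NUE}, the log-density of $\rho_a$ has H\"older constant at most $A'$.
Let $\delta=c(1-A'/A)$. The derivative of $u\mapsto\log(e^u-\delta)$ is at most
$A/A'$ where $e^u\ge c$. Therefore
\begin{equation}\label{eq:split}
 \rho_a\in\cC\qquad\text{and}\qquad
 \rho_a=\delta m+(1-\delta)\rho_a'\quad\text{with }\rho_a'\in\cC .
\end{equation}
For $z>1$ we have $\int z^rd\rho\le1+c^{-1}\int(z^r-1)\,dm$. Since the tails are
exponential, we can fix $z_0>1$ such that
\[
 M:=\sup_{\rho\in\cC}\int z_0^{\,r}\,d\rho<\frac1{1-\delta}.
\]

\begin{lemma}\label{lem:young}
There are $z_1\in(1,z_0)$ and $C\ge1$ such that
$|\rho(f^{-k}E)-\mu(E)|\le Cz_1^{-k}$ for all $\rho\in\cC$, all measurable
$E\subset\Delta$ and all $k\ge0$.
\end{lemma}

\begin{proof}
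Put
\[
 \Phi_\rho(z)=\sum_{k\ge0}\rho(f^{-k}E)z^k,\qquad
 \Psi_\rho(z)=\sum_{k\ge0}\rho\bigl(f^{-k}E\cap\{r>k\}\bigr)z^k .
\]
On bounded families $(w_\rho)_{\rho\in\cC}$ define
$(\cK w)_\rho=(1-\delta)\sum_a\rho(a)z^{r(a)}w_{\rho_a'}$. For $|z|\le z_0$ we have
$|\Psi_\rho|\le M/(z_0-1)$, and $\|\cK\|\le(1-\delta)M<1$ in the supremum norm.
Decomposing at the first return to $Y$ and using \eqref{eq:split}, we get for
$|z|<1$
\[
 \Phi_\rho=\Psi_\rho+\tfrac{\delta}{1-\delta}(\cK1)_\rho\,\Phi_m+(\cK\Phi)_\rho .
\]
Hence $\Phi_\rho=S_\rho+p_\rho\Phi_m$, where $S=\sum_{j\ge0}\cK^j\Psi$ and
$p=\frac\delta{1-\delta}\sum_{j\ge1}\cK^j1$ are holomorphic and uniformly bounded
on $|z|<z_0$, and $p_\rho(1)=1$. Taking $\rho=m$ gives $\Phi_m=S_m/(1-p_m)$, so
\begin{equation}\label{eq:gen}
 (1-z)\Phi_\rho=(1-z)S_\rho+p_\rho S_m\,\frac{1-z}{1-p_m}.
\end{equation}
The series $p_m$ does not depend on $E$. Its coefficients are nonnegative, and
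they are positive at the exponents $r(a)$, whose greatest common divisor is $1$.
So the only zero of $1-p_m$ in the closed unit disc is a simple zero at $1$.
Thus the right side of \eqref{eq:gen} is holomorphic and bounded, uniformly in
$\rho$ and $E$, on a disc of some radius $z_1\in(1,z_0)$. By Cauchy's estimates,
its Taylor coefficients are $O(z_1^{-k})$. Their partial sums are
$\rho(f^{-k}E)$, and these therefore converge at rate $O(z_1^{-k})$ to the value
at $z=1$. That value is $S_m(1)/p_m'(1)$, which does not depend on $\rho$.

Finally, $\mu$ is a countable mixture of the measures
$\mu(\,\cdot\,|a\times\{l\})$, and each of them is mapped into $\cC$ by a power of
$f$. By dominated convergence, $\mu(f^{-k}E)=\mu(E)$ has the same limit.
\end{proof}

Let $\cP$ be the partition of $\Delta$ into the sets $a\times\{l\}$, and let
$\cP_k=\bigvee_{j=0}^kf^{-j}\cP$.

\begin{lemma}\label{lem:mix}
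There are $C$ and $\theta<1$ such that for all $i,k\ge0$,
\begin{gather}
 \sum_{Q\in\cP_i}\mu(Q)\sup_E\bigl|\mu(f^{-i-k}E\,|\,Q)-\mu(E)\bigr|
 \le C\theta^k,\label{eq:M}\\
 \bigl\|\phi-\E[\phi|\cP_k]\bigr\|_1\le C\theta^k.\label{eq:A}
\end{gather}
\end{lemma}

\begin{proof}
Note that $\int z_1^{\,r}\,d\mu\le\int rz_1^{\,r}\,d\mu_Y<\infty$. On $Q\in\cP_i$,
the first visit to $Y$ after time $i$ occurs at a constant time $i+s$, where
$s\le r\circ f^i$. The measure $f^{i+s}_*\bigl(\mu(\,\cdot\,|Q)\bigr)$ is obtained
from $\mu_Y$ by finitely many operations $\rho\mapsto\rho_a$, so it lies in
$\cC$. By Lemma~\ref{lem:young}, the supremum in \eqref{eq:M} is at most
$Cz_1^{s-k}$ (trivially so if $k<s$). Summing over $Q$ gives \eqref{eq:M}.

Let $t_j$ be the time of the $j$-th visit to $Y$ after time $0$. Successive
conditioning and \eqref{eq:split} give $\int z_1^{t_j}d\mu\le CM^j$, so
$\mu(t_j>k)\le CM^jz_1^{-k}$. On an element of $\cP_k$ where $t_j\le k$, the
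oscillation of $\phi$ is at most $C\lambda^{-\eta j}$, by \eqref{eq:holder} and the
expansion of $F$. So the left side of \eqref{eq:A} is at most
$C(\lambda^{-\eta j}+M^jz_1^{-k})$. Take $j=1+\lfloor\gamma k\rfloor$, with
$\gamma>0$ so small that $M^\gamma<z_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\emph{The variance.} We use Gordin's decomposition \cite{Gor}. Let $\cL$ be the
adjoint of $w\mapsto w\circ f$ on $L^2(\mu)$. In $\int\phi\cdot w\circ f^k\,d\mu$
with $|w|\le1$, replace $\phi$ by $\E[\phi|\cP_{\lfloor k/2\rfloor}]$. Then
Lemma~\ref{lem:mix} gives
\begin{equation}\label{eq:decay}
 \|\cL^k\phi\|_1\le C\theta^{k/2}.
\end{equation}
Also $\|\cL^k\phi\|_\infty\le\|\phi\|_\infty$, so $\chi=\sum_{k\ge1}\cL^k\phi$
converges in $L^2$. Since $\cL(\phi+\chi)=\chi$,
\begin{equation}\label{eq:var}
 \sigma^2:=\|\phi+\chi-\chi\circ f\|_2^2=\|\phi+\chi\|_2^2-\|\chi\|_2^2
 =\sum_{k\in\mathbb Z}\int\phi\cdot\phi\circ f^{|k|}\,d\mu .
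\end{equation}
We claim that on an extension of $(\Delta,\mu)$ there is a standard Brownian
motion $W$ with
\begin{equation}\label{eq:tower}
 \sum_{i=0}^{k-1}\phi\circ f^i=\sigma W_k+O\bigl((\log k)^{10}\bigr)
 \qquad\text{almost surely.}
\end{equation}
Put $k_i=\lfloor(\log i)^2\rfloor$ for $i\ge1$, with the natural logarithm.

\emph{The case $\sigma=0$.} The sum in \eqref{eq:tower} equals
$\chi\circ f^k-\chi$. We have
\[
 |\chi\circ f^i|\le k_i\|\phi\|_\infty+\sum_{k>k_i}|\cL^k\phi|\circ f^i .
\]
By \eqref{eq:decay}, the $L^1$ norm of the last term is summable in $i$, so this
term tends to $0$ almost surely. This proves \eqref{eq:tower}.

\emph{The case $\sigma>0$.} Rescale so that $\sigma=1$, and put
$X_i=\E[\phi|\cP_{k_i}]\circ f^i$. These variables are centered and uniformly
bounded. By \eqref{eq:A},
\begin{equation}\label{eq:close}
 \|X_i-\phi\circ f^i\|_1\le C\theta^{k_i},
\end{equation}
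so $\sum_i|X_i-\phi\circ f^i|<\infty$ almost surely. It remains to check the
hypotheses of Proposition~\ref{prop:asip}.

For $i\le3n$ and large $N$ we have $k_i\le b/2$. Thus $(X_j)_{j\le i}$ is constant
on the elements of $\cP_{i+b/2}$, while $(X_j)_{j\ge i+b}$ is a function of
$f^{i+b}$. So (a) follows from \eqref{eq:M}, with distance at most
$C\theta^{b/2}$. In (b), replacing each $X_i$ by $\phi\circ f^i$ causes a negligible
error, by \eqref{eq:close}. The sum then becomes the part $|k|\le b$ of the series
\eqref{eq:var}, whose remainder is negligible by \eqref{eq:decay}. This proves
(b), and hence \eqref{eq:tower}.

\emph{Back to $T$.} Let $x$ have law $\mu$, and let $j$ be independent and uniform
on $\{0,\dots,q-1\}$. By \eqref{eq:nu2}, the point $T^j\pi x$ has law $\nu$. Since
$v$ is bounded and $\pi\circ f=T^q\circ\pi$,
\[
 v_k(T^j\pi x)=\sum_{0\le i<\lfloor k/q\rfloor}\phi(f^ix)+O(1)
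 =\sigma W_{k/q}+O\bigl((\log k)^{10}\bigr)\qquad\text{almost surely.}
\]
Here we used \eqref{eq:tower} and the bound
$W_{k/q}-W_{\lfloor k/q\rfloor}=O(\log k)$, which follows from Borel--Cantelli.
The process $t\mapsto\sigma W_{t/q}$ is the required Brownian motion. \qed

\begin{corollary}\label{cor:vec}
Theorem~\ref{thm:main} also holds for $v\colon\Lambda\to\R^D$, with a
$D$-dimensional Brownian motion whose covariance may be degenerate.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:asip} holds for $\R^D$-valued $X_i$, if in (b) we read
$X_iX_j$ as $X_iX_j^{\mathsf T}$ and $1$ as the identity matrix. Indeed, apply
Lemma~\ref{lem:id} with index set $\cH\times\{1,\dots,D\}$. In
Section~\ref{sec:prob}, read the products in $L_i$ as scalar products and
$X_iX_j$ as $X_iX_j^{\mathsf T}$, and apply the test function $\Xi$, the Gaussian
tail bounds and Hoeffding's inequality to each coordinate. Nothing else changes.

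The symmetric matrix
\[
 \Sigma=\int\phi\phi^{\mathsf T}d\mu+\sum_{k\ge1}\int
 \bigl(\phi\,(\phi\circ f^k)^{\mathsf T}+(\phi\circ f^k)\,\phi^{\mathsf T}\bigr)d\mu
\]
is positive semidefinite, by \eqref{eq:var} applied to linear combinations of the
coordinates of $\phi$. After an invertible linear change of coordinates, it is
diagonal with entries $0$ and $1$. Apply the case $\sigma=0$ to each coordinate of
the first kind. Apply the case $\sigma>0$ jointly to the coordinates of the second
kind. Then return to $T$ as above.
\end{proof}

\end{document}
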